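\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\Expt}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\mmse}{\mathrm{MMSE}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Hm}{\widehat{H}}
\newcommand{\id}{\mathbf{1}}

\begin{document}

\title{Mrs. Gerber's Lemma with Quantum Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\parskip 3pt
\maketitle

\begin{abstract}
Mrs. Gerber's Lemma fails when the two bits being added are conditioned on quantum systems, and Hirche and Reeb have conjectured what should replace it. We prove a lower bound of the conjectured form, in which one of the two entropies is replaced by a functional of the minimum mean squared error (MMSE). It establishes the conjecture when one system is arbitrary and the other belongs to a class that includes symmetric qubit channels, quasi-free fermionic channels, and their mixtures. For two arbitrary systems, the entropy gain is always at least $3/5$ of the conjectured gain, and the factor tends to $1$, uniformly in the dimensions, as the conjectured gain tends to zero. As an application, we bound the entropy rate of hidden Markov processes with quantum outputs.
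\end{abstract}

\section{Introduction}
\label{sec:intro}

Mrs. Gerber's Lemma~\cite{wz73} quantifies the entropy created by adding two independent bits modulo $2$. In its conditional form, it states that if $(X,B)$ and $(Z,E)$ are independent pairs of random variables, with $X,Z\in\{0,1\}$, $H(X|B)=H_1$ and $H(Z|E)=H_2$, then
\begin{align}
H(X\oplus Z|BE)\geq h\left(h^{-1}(H_1)*h^{-1}(H_2)\right).\label{eq:MGL}
\end{align}
Here $h$ is the binary entropy in bits, $h^{-1}$ takes values in $[0,\tfrac12]$, and $p*q\triangleq p(1-q)+q(1-p)$. To prove~\eqref{eq:MGL}, one fixes the values of $B$ and $E$ and then averages. Ordentlich and Shayevitz~\cite{os15} followed the same route to a variant in which the uncertainty of the input is measured by its MMSE.

When $B$ and $E$ are quantum systems there are no values to fix, and~\eqref{eq:MGL} is false. Hirche and Reeb~\cite{hr18} conjectured that the correct inequality is $H(X\oplus Z|BE)\geq F(H_1,H_2)$, where
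\begin{align}
F(H_1,H_2)\triangleq\begin{cases}
h\left(h^{-1}(H_1)*h^{-1}(H_2)\right) & H_1+H_2\leq 1,\\
H_1+H_2-1+h\left(h^{-1}(1-H_1)*h^{-1}(1-H_2)\right) & H_1+H_2\geq 1.
\end{cases}\label{eq:F}
\end{align}
The first expression is attained by binary symmetric channels, and the second by pure-state channels. The bound proved in~\cite{hr18} shows that the entropy increases, but not by the conjectured amount. For $H_1=H_2=H\to0$ it gives a gain of order $H/\log(1/H)$, whereas the gain in~\eqref{eq:F} is asymptotic to $H$. R\'enyi versions of the problem were studied in~\cite{hgt23}. The quantum Mrs. Gerber's Lemma of~\cite{bm26} concerns a different question, namely the output entropy of depolarizing channels.

We approach the conjecture through the MMSE, as in~\cite{os15}. All systems are finite dimensional. A \emph{pair} $(Z,E)$ is a state $\rho=\sum_{z}|z\rangle\langle z|\otimes P_z$, with $P_0,P_1\succeq0$ and $\Tr(P_0+P_1)=1$. An estimator of $Z$ is an operator $A$ on $E$, not necessarily Hermitian. Its error can be squared in two orders, so for $0<p<1$ we define
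\begin{align}
\mmse_p(Z|E)\triangleq\min_A\Tr\rho\left[p(Z-A)(Z-A)^\dagger+(1-p)(Z-A)^\dagger(Z-A)\right],
\end{align}
and
\begin{align}
\Hm(Z|E)\triangleq\frac12\int_0^1\log\left(1+\frac{4r^2}{1-r^2}\,\mmse_{\frac{1+r}{2}}(Z|E)\right)\frac{dr}{r^2}.\label{eq:Hhat}
\end{align}
We will see that $\Hm(Z|E)\geq H(Z|E)$. If the side information also contains a classical random variable $U$, we set $\Hm(Z|E;U)\triangleq\sum_u\Pr(U=u)\Hm(Z|E,U=u)$. We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $(X,B)$ and $(Z,EU)$ be independent pairs, where $B$ and $E$ are arbitrary quantum systems and $U$ is classical (possibly constant). Then, with $\Hm=\Hm(Z|E;U)$,
\begin{align}
H(X\oplus Z|BEU)\geq F\left(H(X|B),\Hm\right)-\left(\Hm-H(Z|EU)\right).\label{eq:main}
\end{align}
\end{theorem}

Whenever $\Hm=H(Z|EU)$, this is exactly the conjectured inequality.

\begin{corollary}\label{cor:exact}
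The Hirche--Reeb conjecture holds for an arbitrary pair $(X,B)$ if, given each value of $U$, the pair $(Z,E)$ is of one of the following types:
\begin{enumerate}
\item $E$ is trivial.
\item $E$ is a qubit and $\det P_0=\det P_1$. This covers two pure states with any prior, and two equiprobable qubit states of equal purity.
\item $Z$ is uniform and $E$ is the output of a quasi-free channel, as defined in~\eqref{eq:qf}, of any dimension.
\end{enumerate}
\end{corollary}

With no assumption on either system, Theorem~\ref{thm:main} implies that the conjecture is correct to first order along the entire boundary of the square $[0,1]^2$ of entropies, and up to a constant factor inside it.

\begin{theorem}\label{thm:general}
Let $(X,B)$ and $(Z,E)$ be arbitrary independent pairs with conditional entropies $H_1$ and $H_2$. Denote the actual and the conjectured gains by
\begin{align}
G\triangleq H(X\oplus Z|BE)-\max\{H_1,H_2\},\qquad G^*\triangleq F(H_1,H_2)-\max\{H_1,H_2\}.\nonumber
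\end{align}
Then $G\geq\tfrac35G^*$. Moreover, for every $\varepsilon>0$ there is an $\eta>0$, depending only on $\varepsilon$, such that $G\geq(1-\varepsilon)G^*$ whenever $G^*\leq\eta$.
\end{theorem}

These results fall short of the full conjecture: we do not prove $G\geq G^*$ for two arbitrary systems. Nor do we address the upper bound conjectured in~\cite{hr18}.

Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and its corollary. Section~\ref{sec:ext} gives a vector version, and quantum counterparts of the bounds of~\cite{os15} relating entropy to MMSE. Section~\ref{sec:comp} compares our bound with the conjectured one and proves Theorem~\ref{thm:general}. Section~\ref{sec:HMM} treats hidden Markov processes with quantum outputs.

\section{Proofs}
\label{sec:proof}

We first prove a scalar form of the conjecture, for a class of real functions that we call profiles. We then reduce the quantum problem to the scalar one, by repeatedly splitting two copies of a channel into a better and a worse channel. The splitting is a fermionic version of the rotation used by Geng and Nair~\cite{gn14} to prove Gaussian optimality, and we iterate it with random signs as in Ar{\i}kan's polarization process~\cite{arikan09}. Central limit arguments for quantum Gaussian extremality go back to~\cite{wgc06}.

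Throughout, we use the function
\begin{align}
\phi(t)\triangleq1-h\left(\frac{1+t}{2}\right)=\sum_{k=1}^\infty c_kt^{2k}=-\frac12\int_0^1\log(1-r^2t^2)\frac{dr}{r^2},\qquad c_k\triangleq\frac{\log e}{2k(2k-1)},\label{eq:phi}
\end{align}
where $\sum_kc_k=1$ and $c_1=0.7213\ldots$. For $a,b\in[0,1]$ let
\begin{align}
g(a,b)\triangleq\phi(t)-\phi(ct),\qquad\text{where }t,c\in[0,1],\quad\phi(t)=a,\quad\phi(c)=1-b,\label{eq:g}
\end{align}
and let $\Delta(a,b)\triangleq g(\max\{a,b\},\min\{a,b\})$. The function $\Delta$ is symmetric, continuous and nondecreasing in each argument, and~\eqref{eq:F} can be written as
\begin{align}
F(H_1,H_2)=H_1+\Delta(1-H_1,H_2)=H_2+\Delta(1-H_2,H_1).\label{eq:FDelta}
\end{align}

\subsection{Channels and Profiles}

A \emph{channel} $W=(\sigma,\delta)$ consists of a state $\sigma$ and a Hermitian $\delta$ with $\sigma\pm\delta\succeq0$, such that $\Gamma\sigma\Gamma=\sigma$ and $\Gamma\delta\Gamma=-\delta$ for some Hermitian unitary $\Gamma$. Its two outputs are $\sigma\pm\delta$. With $S$ denoting von Neumann entropy, its Holevo information is
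\begin{align}
I(W)\triangleq S(\sigma)-S(\sigma+\delta)=D(\sigma+\delta\|\sigma)\in[0,1].\nonumber
\end{align}
We write $W\boxplus W'\triangleq(\sigma\otimes\sigma',\delta\otimes\delta')$.

Let $\mathsf{X},\mathsf{Y},\mathsf{Z}$ be the Pauli matrices. With a pair $(X,B)$ we associate the channel
\begin{align}
W=\left((P_0+P_1)\otimes\tfrac{\id}{2},\ (P_0-P_1)\otimes\tfrac{\mathsf{Z}}{2}\right),\qquad\Gamma=\id\otimes\mathsf{X}.\label{eq:pairchannel}
\end{align}
Here $\sigma+\delta=P_0\oplus P_1$, so $I(W)=1-H(X|B)$. For two independent pairs, likewise, $I(W\boxplus W')=1-H(X\oplus X'|BB')$. The same two identities hold for the pairs obtained by feeding given channels with uniform bits, so we move freely between pairs and channels.

\begin{lemma}\label{lem:frenkel}
For every channel there is a random variable $T\in[0,1]$ such that $\Expt(T-y)_+=2\Tr(\delta-y\sigma)_+$ for $y\geq0$, and
\begin{align}
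I(\sigma,t\delta)=\Expt\,\phi(tT),\qquad 0\leq t\leq1.\nonumber
\end{align}
\end{lemma}

\begin{proof}
The function $\psi(y)\triangleq2\Tr(\delta-y\sigma)_+=\|\delta-y\sigma\|_1-y$ is convex and vanishes for $y\geq1$. Conjugation by $\Gamma$ shows that $\|\delta-y\sigma\|_1$ is even in $y$, so $\psi'(0^+)\geq-1$. Thus $-\psi'$ is the tail function of a random variable $T\in[0,1]$. Frenkel's formula~\cite{frenkel23}, in the form given in~\cite{ht24}, states that for states $\rho,\sigma$,
\begin{align}
D(\rho\|\sigma)=\log e\int_1^\infty\left(\frac{\Tr(\rho-v\sigma)_+}{v}+\frac{\Tr(\sigma-v\rho)_+}{v^2}\right)dv.\nonumber
\end{align}
Take $\rho=\sigma+t\delta$, and substitute $y=v-1$ in the first term and $y=1-1/v$ in the second. This gives $I(\sigma,t\delta)=\log e\int_0^1\frac{\Expt(tT-y)_+}{1-y^2}dy$, which equals $\Expt\,\phi(tT)$ because $\phi''(y)=\log e/(1-y^2)$.
\end{proof}

\begin{remark}\label{rem:classical}
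By Lemma~\ref{lem:frenkel}, a quantum channel responds to classical noise exactly as a classical channel with bias $T$ does. Hence~\eqref{eq:MGL} remains valid when only one of $B,E$ is quantum. The difficulty is the case where both are.
\end{remark}

Restrict to the support of $\sigma$, let $\lambda_i$ be the eigenvalues of $\sigma$, and write $\delta$ in its eigenbasis. The \emph{spectral measure} $\mu_W$ is the symmetric measure on $(-1,1)$ that, for each ordered pair $(i,j)$, puts mass $2|\delta_{ij}|^2/(\lambda_i+\lambda_j)$ at the point $t_{ij}\triangleq(\lambda_i-\lambda_j)/(\lambda_i+\lambda_j)$. For $0\leq r<1$ and $p=\frac{1+r}{2}$, let
\begin{align}
x_W(r)&\triangleq\int\frac{d\mu_W(t)}{1-r^2t^2}=\sum_{i,j}\frac{|\delta_{ij}|^2}{p\lambda_i+(1-p)\lambda_j}\nonumber\\
&=\max_A\left[2\operatorname{Re}\Tr\delta A-p\Tr\sigma AA^\dagger-(1-p)\Tr\sigma A^\dagger A\right],\label{eq:var}
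\end{align}
where the last equality follows by maximizing over each entry of $A$. For the channel of a pair $(Z,E)$ we thus have $x_W(r)=1-4\mmse_p(Z|E)$. Since $\sigma^{-1/2}\delta\sigma^{-1/2}$ is a contraction,
\begin{align}
x_W(1)\triangleq\int\frac{d\mu_W(t)}{1-t^2}=\Tr\delta\sigma^{-1}\delta\leq1.\label{eq:x1}
\end{align}

From now on $s\triangleq r^2$. For a function $x:(0,1)\to[0,1]$ define
\begin{align}
\cI[x]\triangleq-\frac12\int_0^1\log\left(1-s\,x(r)\right)\frac{dr}{r^2},\qquad x^\perp\triangleq\frac{1-x}{1-sx}.\nonumber
\end{align}
Then $\cI[t^2]=\phi(t)$ for constant $t$, and $\Hm(Z|E)=1-\cI[x_W]$. Also,
\begin{align}
(1-sx)(1-sx^\perp)=1-s,\qquad\text{so that}\qquad x^{\perp\perp}=x,\qquad\cI[x^\perp]=1-\cI[x].\label{eq:perp}
\end{align}
We call $x$ a \emph{profile} if both $x$ and $x^\perp$ are nondecreasing. The \emph{mean} $\bar x$ of a random profile $x$ is defined by $\log(1-s\bar x)=\Expt\log(1-sx)$.

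\begin{lemma}\label{lem:profile}
For every channel $W$, the function $x_W$ is a profile. The mean $\bar x$ of a random profile $x$ is a profile, and for every fixed profile $y$,
\begin{align}
\Expt\,\cI[x]=\cI[\bar x],\qquad\Expt\,\cI[xy]\leq\cI[\bar xy].\label{eq:mean}
\end{align}
\end{lemma}

\begin{proof}
The function $x=x_W$ is nondecreasing, and is at most $1$ by~\eqref{eq:x1}. The case $\mu_W=0$ is trivial. Otherwise,
\begin{align}
\frac{x^\perp}{1-x^\perp}=\frac{1-x}{(1-s)x}=\frac{1-x(1)}{(1-s)x}+\int\frac{t^2}{1-t^2}\,d\nu_s(t),\nonumber
\end{align}
where $\nu_s$ is the probability measure proportional to $d\mu_W(t)/(1-st^2)$. The first term is nondecreasing in $s$, because $(1-s)/(1-st^2)$ decreases. So is the second, because $d\nu_{s'}/d\nu_s$ increases with $t^2$ when $s'>s$.

For a random $R\in(0,1]$ and $\theta\in[0,1]$, the convexity of $v\mapsto\log(1-\theta+\theta2^v)$ gives
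\begin{align}
\Expt\log(1-\theta+\theta R)\geq\log\left(1-\theta+\theta\,2^{\Expt\log R}\right).\label{eq:GM}
\end{align}
Taking $R=1-sx$ and $\theta=y$ proves the inequality in~\eqref{eq:mean}, and the equality holds by definition. Now let $r<r'$, $R=1-s'x(r')$ and $\theta=s/s'$. Since $1-sx(r)\geq1-\theta+\theta R$, inequality~\eqref{eq:GM} gives $1-s\bar x(r)\geq1-s\bar x(r')$, so $\bar x$ is nondecreasing. By~\eqref{eq:perp}, $\bar x^\perp$ is the mean of $x^\perp$, so it is nondecreasing as well.
\end{proof}

\subsection{The Scalar Inequality}

The next lemma is where the two branches of~\eqref{eq:F} come from.

\begin{lemma}\label{lem:scalar}
For any two profiles $x$ and $y$,
\begin{align}
\cI[x]-\cI[xy]\geq\Delta\left(\cI[x],1-\cI[y]\right).\nonumber
\end{align}
\end{lemma}

\begin{proof}
We start with an elementary fact. If $f_1,f_2:(0,1)\to[-1,1]$ are nondecreasing and $w:(0,1)\to[0,1]$ is nonincreasing, then there are $i\in\{1,2\}$ and a constant $\kappa\in[0,1]$ such that
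\begin{align}
wf_1f_2\geq-\kappa f_i\qquad\text{on }(0,1).\label{eq:cross}
\end{align}
Indeed, the sets $\{f_1<0\}$ and $\{f_2<0\}$ are initial intervals, so we may assume that the first is contained in the second. The function $w\max\{-f_2,0\}$ is nonincreasing. Choose $\kappa\in[0,1]$ so that this function is at least $\kappa$ on $\{f_1<0\}$ and at most $\kappa$ on $\{f_1\geq0\}$. Then~\eqref{eq:cross} holds with $i=1$ on both sets.

Now put $x_1=x$, $x_2=y^\perp$, $u=s/(1-s)$, and
\begin{align}
K_i\triangleq\frac{1}{1-sx_i}=\frac{1-sx_i^\perp}{1-s},\qquad N\triangleq1+\frac{(K_1-1)(K_2-1)}{u}=\frac{1-sxy}{1-sx}.\nonumber
\end{align}
Writing $\langle f\rangle\triangleq\frac12\int_0^1f\,dr/r^2$, we must show that $\langle\log N\rangle\geq\Delta(a,b)$, where $a=\langle\log K_1\rangle$ and $b=\langle\log K_2\rangle$. As $N$ is symmetric in $x_1,x_2$, we may assume $a\geq b$. We may also assume $b>0$, since $N\geq1$ and $\Delta(a,0)=0$.

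Take $t,c$ as in~\eqref{eq:g}, and let $\xi=t^2$, $\zeta=c^2$,
\begin{align}
K_B\triangleq\frac{1}{1-s\xi},\qquad K_P\triangleq\frac{1-s\zeta}{1-s},\qquad L\triangleq1-s\xi\zeta,\qquad\lambda\triangleq\frac{1-\zeta}{2-\xi-\zeta}\in[0,1].\nonumber
\end{align}
The value of $N$ at $(K_1,K_2)=(K_B,K_P)$ is $N_0\triangleq K_BL$, and by~\eqref{eq:phi},
\begin{align}
\langle\log K_B\rangle=a,\qquad\langle\log K_P\rangle=b,\qquad\langle\log N_0\rangle=g(a,b).\label{eq:ref}
\end{align}

We claim that
\begin{align}
\frac{N}{N_0}=1-\lambda+\lambda\frac{K_1K_2}{K_BK_P}+\lambda\frac{(K_1-K_B)(K_2-K_B)}{uLK_B^2}+(1-\lambda)\frac{(K_1-K_P)(K_2-K_P)}{uLK_BK_P}.\label{eq:identity}
\end{align}
Both sides are symmetric in $K_1,K_2$ and affine in each. It therefore suffices to compare them at $(K_B,K_P)$, $(K_P,K_P)$ and $(K_B,K_B)$, the case $K_B=K_P$ following by continuity. Let $d=1-\xi-\zeta+s\xi\zeta$, so that $K_P-K_B=uK_Bd$ and $\lambda(L+d)=1-\zeta$. At these three points both sides equal $1$, $1+(1-\zeta)ud/L$ and $1-s\xi K_Bd/L$, respectively. This proves~\eqref{eq:identity}.

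Substituting $K_i-K_B=sK_iK_B(x_i-\xi)$ and $K_P-K_i=u(x_i^\perp-\zeta)$ turns~\eqref{eq:identity} into
\begin{align}
\frac{N}{N_0}=\lambda\frac{K_1K_2}{K_BK_P}\left[1+\frac{s\,w_B(x_1-\xi)(x_2-\xi)}{1-s\xi}\right]+(1-\lambda)\left[1+\frac{s\,w_P(x_1^\perp-\zeta)(x_2^\perp-\zeta)}{1-s\zeta}\right],\nonumber
\end{align}
where $w_B\triangleq(1-s\zeta)/L$ and $w_P\triangleq(1-s\xi)/L$ are nonincreasing and take values in $[0,1]$. Since $x_1,x_2$ are profiles, \eqref{eq:cross} applies to both brackets. Hence there are $i,j\in\{1,2\}$ and constants $\kappa,\kappa'\in[0,1]$ such that
\begin{align}
\frac{N}{N_0}\geq\lambda\frac{K_1K_2}{K_BK_P}\left[1-\kappa+\kappa\frac{K_B}{K_i}\right]+(1-\lambda)\left[1-\kappa'+\kappa'\frac{K_j}{K_P}\right].\nonumber
\end{align}
By the concavity of the logarithm,
\begin{align}
\left\langle\log\frac{N}{N_0}\right\rangle\geq\lambda\left\langle\log\frac{K_1K_2}{K_BK_P}\right\rangle+\lambda\kappa\left\langle\log\frac{K_B}{K_i}\right\rangle+(1-\lambda)\kappa'\left\langle\log\frac{K_j}{K_P}\right\rangle.\nonumber
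\end{align}
By~\eqref{eq:ref} the first term is zero, and the other two are nonnegative because $a\geq b$.
\end{proof}

\subsection{Splitting a Channel}

By \emph{Majorana operators} we mean pairwise anticommuting Hermitian unitaries. Fix four of them on $\mathbb{C}^4$, denoted $\gamma_+,\gamma_-,\beta_1,\beta_2$, and put
\begin{align}
\eta_j^\pm\triangleq i\gamma_\pm\beta_j,\qquad\epsilon_1\triangleq\frac{\eta_1^++\eta_1^-}{\sqrt2},\qquad\epsilon_2\triangleq\frac{\eta_2^+-\eta_2^-}{\sqrt2},\qquad Q\triangleq\epsilon_1\epsilon_2=-\gamma_+\gamma_-\beta_1\beta_2.\nonumber
\end{align}
Given $W=(\sigma,\delta)$, write $\delta_1=\delta\otimes\sigma$ and $\delta_2=\sigma\otimes\delta$, and define $W^\pm=(\sigma^\pm,\delta^\pm)$ by
\begin{align}
\sigma^-&=\frac{\sigma\otimes\sigma\otimes\id}{4},&\delta^-&=\frac{\delta_1\otimes\eta_1^--\delta_2\otimes\eta_2^-}{4\sqrt2},\nonumber\\
\sigma^+&=\sigma^-+\delta^-,&\delta^+&=\frac{\delta_1\otimes\eta_1^++\delta_2\otimes\eta_2^+}{4\sqrt2}+\frac{\delta\otimes\delta\otimes Q}{4}.\nonumber
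\end{align}

\begin{lemma}\label{lem:split}
$W^+$ and $W^-$ are channels, and for all channels $W,W'$,
\begin{align}
I(W^+)+I(W^-)&=2I(W),\label{eq:mart}\\
I(W^+\boxplus W'^+)+I(W^-\boxplus W'^-)&\geq2I(W\boxplus W'),\label{eq:submart}\\
x_{W^\pm}&\geq x_W.\label{eq:monot}
\end{align}
\end{lemma}

\begin{proof}
The operators $\epsilon_1,\epsilon_2$ are commuting Hermitian unitaries, and
\begin{align}
4(\sigma^++\delta^+)=\sigma\otimes\sigma\otimes\id+\delta_1\otimes\epsilon_1+\delta_2\otimes\epsilon_2+\delta\otimes\delta\otimes\epsilon_1\epsilon_2.\nonumber
\end{align}
Thus $\sigma^++\delta^+$ is a direct sum of four blocks of the form $\frac14(\sigma\pm\delta)\otimes(\sigma\pm\delta)$, and is a state of entropy $2+2S(\sigma+\delta)$. Conjugation by $\gamma_\pm$ fixes $\sigma^\pm$ and negates $\delta^\pm$. It follows that $W^+$, and then $W^-$, are channels. Moreover, $I(W^+)+I(W^-)=S(\sigma^-)-S(\sigma^++\delta^+)=2I(W)$.

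To prove~\eqref{eq:submart}, pass the output of $W^+\boxplus W'^+$ through the map that conjugates by $\gamma_-\otimes\gamma_-$ with probability $\frac12$. The operator $\gamma_-$ commutes with $\eta_j^+$, and anticommutes with $\eta_j^-$ and $Q$. Hence the average output $\sigma^+\otimes\sigma'^+$ is mapped to $\Omega_0\triangleq\sigma^-\otimes\sigma'^-+\delta^-\otimes\delta'^-$, and the two outputs are mapped to
\begin{align}
\Omega\triangleq\frac1{16}\Bigg[\sigma^{\otimes2}\otimes\sigma'^{\otimes2}\otimes\id+\sum_{j,k=1}^2\delta_j\otimes\delta'_k\otimes\frac{\eta_j^+\otimes\eta_k^++(-1)^{j+k}\eta_j^-\otimes\eta_k^-}{2}+\delta^{\otimes2}\otimes\delta'^{\otimes2}\otimes Q\otimes Q\Bigg]\nonumber
\end{align}
and to its conjugate by $\gamma_+\otimes\id$. By data processing,
\begin{align}
I(W^+\boxplus W'^+)\geq S(\Omega_0)-S(\Omega)=4+2S(\sigma\otimes\sigma')-I(W^-\boxplus W'^-)-S(\Omega).\label{eq:dpi}
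\end{align}

It remains to compute $S(\Omega)$. Let $a_{jk}=\eta_j^+\otimes\eta_k^+$ and $z=\gamma_+\gamma_-\otimes\gamma_+\gamma_-$. These are Hermitian unitaries, and $z$ commutes with every $a_{jk}$. Also, $a_{11}$ commutes with $a_{22}$, and $a_{12}$ with $a_{21}$. From $\eta_j^+\eta_j^-=\gamma_+\gamma_-$ and $\eta_1^+\eta_2^+=\beta_1\beta_2$ we get
\begin{align}
\eta_j^-\otimes\eta_k^-=a_{jk}z,\qquad Q\otimes Q=z\,a_{11}a_{22}=-z\,a_{12}a_{21}.\nonumber
\end{align}
On the eigenspace $z=1$ only the terms with $j=k$ survive. Diagonalizing $a_{11}$ and $a_{22}$ there splits $\Omega$ into blocks
\begin{align}
\tfrac1{16}(\sigma\otimes\sigma'\pm\delta\otimes\delta')\otimes(\sigma\otimes\sigma'\pm\delta\otimes\delta'),\nonumber
\end{align}
in which the $j$th copy of $W$ is matched with the $j$th copy of $W'$. On $z=-1$ only the terms with $j\neq k$ survive, and we obtain blocks of the same form with the matching crossed. Therefore $S(\Omega)=4+2S(\sigma\otimes\sigma'+\delta\otimes\delta')$, and~\eqref{eq:dpi} becomes~\eqref{eq:submart}.

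Finally, given an operator $A$, let $A^\pm=(A\otimes\id\otimes\eta_1^\pm\pm\id\otimes A\otimes\eta_2^\pm)/\sqrt2$. A nonempty product of an even number of distinct Majorana operators is traceless. So each of the three traces in~\eqref{eq:var} has the same value for $(W^\pm,A^\pm)$ as for $(W,A)$, which gives~\eqref{eq:monot}.
\end{proof}

Let $W^{(m)}$ be the result of $m$ consecutive minus steps, and let $n=2^m$. By induction,
\begin{align}
W^{(m)}=\left(\sigma^{\otimes n}\otimes\pi,\ \frac1{\sqrt n}\sum_{i=1}^n\sigma^{\otimes(i-1)}\otimes\delta\otimes\sigma^{\otimes(n-i)}\otimes\pi\omega_i\right),\label{eq:Wm}
\end{align}
where $\pi$ is a maximally mixed state and $\omega_1,\ldots,\omega_n$ are Majorana operators that do not depend on $W$.

\subsection{Quasi-Free Channels and a Central Limit Theorem}

Let $b_1,\ldots,b_{2d}$ be Majorana operators on a space of dimension $\ell$. Let $t_j\in[0,1)$ and $v_j\in\mathbb{R}$ satisfy $\sum_{j=1}^dv_j^2/(1-t_j^2)\leq1$. The \emph{quasi-free channel} with these parameters is
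\begin{align}
\sigma=\frac1\ell\prod_{j}(\id+it_jb_{2j-1}b_{2j}),\qquad\delta=\frac1\ell\sum_jv_jb_{2j-1}\prod_{l\neq j}(\id+it_lb_{2l-1}b_{2l}),\label{eq:qf}
\end{align}
with $\Gamma=\prod_j(ib_{2j-1}b_{2j})$. The case $d=1$, $t_1=0$, $v_1=1$ is a noiseless channel.

\begin{lemma}\label{lem:qf}
The operators~\eqref{eq:qf} form a channel, whose spectral measure puts mass $v_j^2/2$ at each of $t_j$ and $-t_j$. If $W,W'$ are quasi-free, then
\begin{align}
I(W)=\cI[x_W],\qquad I(W\boxplus W')=\cI[x_Wx_{W'}],\nonumber
\end{align}
and $W^{(m)}$ is quasi-free with the same spectral measure as $W$.
\end{lemma}

\begin{proof}
The operators $ib_{2j-1}b_{2j}$ are commuting signs, and the $j$th term of $\delta$ flips the $j$th sign only. This gives the spectral measure. The claim about $W^{(m)}$ follows from~\eqref{eq:Wm}: the operators $b_k^{(i)}\otimes\omega_i$, where $b_k^{(i)}$ acts on the $i$th copy, are again Majorana operators, and each $(t_j,v_j)$ is replaced by $n$ copies of $(t_j,v_j/\sqrt n)$.

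For the entropies we recall a standard fact about fermionic Gaussian states~\cite{bravyi05}. Let $\{e_k\}$ be an even number of Majorana operators, and let $M$ be a real antisymmetric matrix with eigenvalues $\pm i\nu_j$. Expand $\exp(i\sum_{k<l}M_{kl}e_ke_l)$ in the exterior algebra, i.e., discard all monomials with a repeated index. The resulting operator has the eigenvalues $\prod_j(1\pm\nu_j)$, with the same multiplicity for each choice of signs. Indeed, the construction commutes with orthogonal changes of the $e_k$, so we may take $M$ to be block diagonal.

Apply this to the Majorana operators $e_k=i\Gamma b_k\otimes\id$ and $e'_k=\Gamma\otimes b'_k$, which satisfy $e_ke_l=b_kb_l\otimes\id$, $e'_ke'_l=\id\otimes b'_kb'_l$ and $ie_ke'_l=b_k\otimes b'_l$. Take
\begin{align}
M=\begin{pmatrix}M_1&vv'^{\mathsf T}\\-v'v^{\mathsf T}&M_1'\end{pmatrix},\qquad M_1=\bigoplus_j\begin{pmatrix}0&t_j\\-t_j&0\end{pmatrix},\qquad v=(v_1,0,v_2,0,\ldots)^{\mathsf T},\nonumber
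\end{align}
with $M_1',v'$ defined in the same way from $W'$. The off-diagonal block has rank one, so it appears at most once in each term of the expansion. The expansion is therefore exactly $\ell\ell'(\sigma\otimes\sigma'+\delta\otimes\delta')$. Taking a Schur complement,
\begin{align}
\prod_j(1-s\nu_j^2)=\det(\id+irM)=\left(1-s\,x_W(r)x_{W'}(r)\right)\prod_j(1-st_j^2)\prod_j(1-st_j'^2).\label{eq:det}
\end{align}
The right side is positive for $r<1$. Hence $|\nu_j|\leq1$, and $\sigma\otimes\sigma'+\delta\otimes\delta'$ is a state. By~\eqref{eq:phi} and~\eqref{eq:det},
\begin{align}
S(\sigma\otimes\sigma')-S(\sigma\otimes\sigma'+\delta\otimes\delta')=\sum_j\phi(\nu_j)-\sum_j\phi(t_j)-\sum_j\phi(t_j')=\cI[x_Wx_{W'}].\nonumber
\end{align}
Taking $W'$ noiseless shows that $\sigma\pm\delta\succeq0$ and $I(W)=\cI[x_W]$.
\end{proof}

By~\eqref{eq:x1}, every channel $W$ has a quasi-free \emph{companion} $\tilde W$ with the same spectral measure. The next lemma is an entropic form of the fermionic central limit theorem~\cite{hudson73}. Its uniformity in the channels will be essential.

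\begin{lemma}\label{lem:clt}
For every $\varepsilon>0$ there is an $m\geq1$ such that, for all channels $W,W'$,
\begin{align}
\left|I(W^{(m)}\boxplus W'^{(m)})-\cI[x_Wx_{W'}]\right|\leq\varepsilon,\qquad\left|I(W^{(m)})-\cI[x_W]\right|\leq\varepsilon.\nonumber
\end{align}
\end{lemma}

\begin{proof}
If $W'$ is noiseless then so is $W'^{(m)}$, and the first claim reduces to the second. So we only prove the first. By~\eqref{eq:Wm}, $W^{(m)}\boxplus W'^{(m)}=(\Sigma,\frac1n\sum_{i,j}D_{ij})$, where $D_{ij}$ has $\delta$ in the $i$th copy of $W$ and $\delta'$ in the $j$th copy of $W'$. Note that $-\Sigma\preceq D_{ij}\preceq\Sigma$. By Lemma~\ref{lem:frenkel},
\begin{align}
I(W^{(m)}\boxplus W'^{(m)})=\sum_{k\geq1}J_k,\qquad0\leq J_k\leq c_k,\qquad J_k=\frac1{n^{2k}}\sum_{\mathbf{i},\mathbf{j}\in[n]^{2k}}\Lambda_k(D_{i_1j_1},\ldots,D_{i_{2k}j_{2k}}),\label{eq:Jk}
\end{align}
where $\Lambda_k$ is the symmetric multilinear form of the degree $2k$ term in the Taylor series of $D\mapsto-S(\Sigma+D)$.

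We first bound the summands. Any average $D$ of operators $\pm D_{ij}$ defines a channel $(\Sigma,D)$, so $0\leq\Lambda_k(D,\ldots,D)\leq1$ by Lemma~\ref{lem:frenkel}. By the polarization identity, every value of $\Lambda_k$ in~\eqref{eq:Jk} is at most $(2k)^{2k}/(2k)!$ in absolute value. Conjugating a single copy by its $\Gamma$ shows that a summand vanishes unless every index occurs an even number of times in $\mathbf{i}$, and likewise in $\mathbf{j}$. Call a summand \emph{paired} if, in each of the two sequences, every index that occurs does so exactly twice. There are $O_k(n^{2k-1})$ nonzero summands that are not paired. Their contribution to $J_k$ is $O_k(1/n)$, with a constant that depends only on $k$.

Next we show that a paired summand depends on $W,W'$ only through $\mu_W,\mu_{W'}$. Let $\Sigma_p$ be the eigenvalues of $\Sigma$, in a product eigenbasis. The form $\Lambda_k$ is the symmetrization of
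\begin{align}
\frac1{2k}\sum_{p_1,\ldots,p_{2k}}\log[\Sigma_{p_1},\ldots,\Sigma_{p_{2k}}]\,(D_1)_{p_1p_2}(D_2)_{p_2p_3}\cdots(D_{2k})_{p_{2k}p_1},\nonumber
\end{align}
where the divided difference $\log[\cdots]$ is homogeneous of degree $1-2k$. With $R_l=\Sigma^{-1/2}D_l\Sigma^{-1/2}$, this expression takes the form
\begin{align}
\sum_{p_1,\ldots,p_{2k}}\Sigma_{p_1}\,f_k\!\left(\frac{\Sigma_{p_2}}{\Sigma_{p_1}},\ldots,\frac{\Sigma_{p_{2k}}}{\Sigma_{p_1}}\right)(R_1)_{p_1p_2}\cdots(R_{2k})_{p_{2k}p_1}\nonumber
\end{align}
for a fixed function $f_k$. Consider the tensor factors one at a time.
\begin{itemize}
\item A copy whose index does not occur leaves the ratios unchanged, and contributes $\Tr\sigma=1$.
\item Each auxiliary space contributes the normalized trace of a product of the $\omega_i$. This is a sign determined by the order of the indices.
\item A copy whose index occurs twice moves from an eigenvector $a$ to an eigenvector $b$ and back. It contributes the weight $|\delta_{ab}|^2/\lambda_b$, and enters $f_k$ only through $\lambda_b/\lambda_a=(1-t_{ab})/(1+t_{ab})$. The sum over $a,b$ is thus an integral against $d\mu_W(t)/(1-t)$.
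\end{itemize}

It follows that $J_k$ changes by $O_k(1/n)$ when $W,W'$ are replaced by their companions. For the companions, the sum in~\eqref{eq:Jk} equals $\cI[x_Wx_{W'}]$, by Lemma~\ref{lem:qf}. Choose $k_0$ with $\sum_{k>k_0}c_k\leq\varepsilon/2$, and then $m$ so large that the first $k_0$ terms change by at most $\varepsilon/2$ in total.
\end{proof}

\subsection{Proof of the Main Result}

\begin{lemma}\label{lem:reduction}
For every channel $W'$ and every $\varepsilon>0$ there is a profile $y$ with $|\cI[y]-I(W')|\leq\varepsilon$, such that for every channel $W$,
\begin{align}
I(W)-I(W\boxplus W')\geq\cI[x_W]-\cI[x_Wy]-2\varepsilon.\nonumber
\end{align}
Moreover, $I(W)\geq\cI[x_W]$ for every channel $W$.
\end{lemma}

\begin{proof}
Draw i.i.d.\ uniform signs, and apply the same sequence of plus and minus steps to $W$ and to $W'$. Call the results $W_k,W'_k$. By Lemma~\ref{lem:split}, $I(W_k)$ and $I(W'_k)$ are bounded martingales, and $I(W_k\boxplus W'_k)$ is a bounded submartingale.

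Take $m$ from Lemma~\ref{lem:clt}, and stop at the first time $\tau$ at which the last $m$ signs were all minus. This time is almost surely finite. Let $x$ and $x'$ be the profiles of $W_{\tau-m}$ and $W'_{\tau-m}$. Optional stopping and Lemma~\ref{lem:clt} give
\begin{align}
|\Expt\,\cI[x]-I(W)|\leq\varepsilon,\qquad|\Expt\,\cI[x']-I(W')|\leq\varepsilon,\qquad I(W\boxplus W')\leq\Expt\,\cI[xx']+\varepsilon.\nonumber
\end{align}
By~\eqref{eq:monot} we have $x\geq x_W$, so letting $\varepsilon\to0$ in the first inequality gives $I(W)\geq\cI[x_W]$.

Let $y$ be the mean of $x'$. It does not depend on $W$. The ratio $(1-sxx')/(1-sx)$ is nondecreasing in $x$, and hence
\begin{align}
I(W)-I(W\boxplus W')+2\varepsilon\geq\Expt\left(\cI[x]-\cI[xx']\right)\geq\cI[x_W]-\Expt\,\cI[x_Wx']\geq\cI[x_W]-\cI[x_Wy],\nonumber
\end{align}
where the last step uses~\eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
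Let $W'$ be the channel of $(X,B)$, and take $y$ from Lemma~\ref{lem:reduction}. Let $W_u$ be the channel of $(Z,E)$ given $U=u$, and let $\bar x$ be the mean of the random profile $x_{W_U}$, so that $\cI[\bar x]=1-\Hm$. Lemmas~\ref{lem:reduction}, \ref{lem:profile} and~\ref{lem:scalar} give
\begin{align}
H(X\oplus Z|BEU)-H(Z|EU)&=\Expt\left(I(W_U)-I(W_U\boxplus W')\right)\nonumber\\
&\geq\cI[\bar x]-\cI[\bar xy]-2\varepsilon\label{eq:profilebound}\\
&\geq\Delta\left(1-\Hm,1-\cI[y]\right)-2\varepsilon.\nonumber
\end{align}
As $\varepsilon\to0$ we have $1-\cI[y]\to H(X|B)$, and~\eqref{eq:main} follows from~\eqref{eq:FDelta}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
We need to check that $I(W)=\cI[x_W]$ in each case. For the first type, $x_W$ is the constant $(1-2\Pr(Z=1))^2$, and the claim is~\eqref{eq:phi}. For the third type it is Lemma~\ref{lem:qf}.

For the second type we may assume that $P_0+P_1$ is invertible, as otherwise $E$ is effectively trivial. Choose a basis in which $P_0+P_1=(\id+t\mathsf{Z})/2$, with $0\leq t<1$, and $P_0-P_1$ is real. The condition $\det P_0=\det P_1$ then says that $P_0-P_1=\frac12\left(v_1\mathsf{X}+v_2\mathsf{Z}(\id+t\mathsf{Z})\right)$ for some real $v_1,v_2$. So the channel~\eqref{eq:pairchannel} has the form~\eqref{eq:qf}, with $t_1=t$, $t_2=0$, and
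\begin{align}
b_1=\mathsf{X}\otimes\mathsf{Z},\qquad b_2=-\mathsf{Y}\otimes\mathsf{Z},\qquad b_3=\mathsf{Z}\otimes\mathsf{Z},\qquad b_4=\id\otimes\mathsf{X}.\nonumber
\end{align}
Lemma~\ref{lem:qf} applies again.
\end{proof}

\section{Extensions}
\label{sec:ext}

The classical lemma tensorizes because its right side is convex in $H_1$. This argument is not available for $F$, which has a concave corner along $H_1+H_2=1$. Averaging profiles, rather than entropies, avoids the problem.

\begin{theorem}\label{thm:vector}
Let $X^n$ be a random binary vector with arbitrary quantum side information $B$. Let $(Z_i,E_iU_i)$ be independent copies of $(Z,EU)$, independent of $(X^n,B)$, and let $Y^n=X^n\oplus Z^n$. Then, with $\Hm=\Hm(Z|E;U)$,
\begin{align}
\frac1nH(Y^n|BE^nU^n)\geq F\left(\frac1nH(X^n|B),\Hm\right)-\left(\Hm-H(Z|EU)\right).\nonumber
\end{align}
\end{theorem}

\begin{proof}
Use the chain rule, and condition the $i$th term also on $X^{i-1}$ and $Z^{i-1}$. By independence,
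\begin{align}
H(Y^n|BE^nU^n)\geq\sum_{i=1}^nH(X_i\oplus Z_i|X^{i-1}B\,E_iU_i).\nonumber
\end{align}
Apply~\eqref{eq:profilebound} to each term. This produces profiles $y_i$ with $|1-\cI[y_i]-H(X_i|X^{i-1}B)|\leq\varepsilon$. By Lemma~\ref{lem:profile} we may replace all of them by their mean. Lemma~\ref{lem:scalar} then completes the proof, as before.
\end{proof}

For classical side information, the bounds in~\cite{os15} specialize to $4\mmse\leq H\leq h\big(\frac12+\frac12\sqrt{1-4\mmse}\big)$, the upper bound being due to Wyner~\cite{wyner75}. Both hold for quantum side information, once the MMSE is averaged over $p$.

\begin{theorem}\label{thm:sandwich}
Let $M=\int_0^1\mmse_p(Z|E)\,dp$. Then
\begin{align}
4M\leq H(Z|E)\leq\Hm(Z|E)\leq h\left(\frac12+\frac12\sqrt{1-4M}\right).\nonumber
\end{align}
\end{theorem}

\begin{proof}
Let $W$ be the channel of the pair, and put
\begin{align}
\chi(W)\triangleq\int\frac{\artanh t}{t}\,d\mu_W(t)=\sum_{i,j}|\delta_{ij}|^2\,\frac{\ln\lambda_i-\ln\lambda_j}{\lambda_i-\lambda_j}=\int_0^1x_W(r)\,dr=1-4M.\nonumber
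\end{align}
Comparing the coefficients of $t^2$ in Lemma~\ref{lem:frenkel} shows that $\chi(W)=\Expt T^2$. Since $\phi(t)\leq t^2$ and $\phi(\sqrt{\cdot})$ is convex, $\phi(\sqrt{\chi(W)})\leq I(W)\leq\chi(W)$. Apply the left inequality to the companion $\tilde W$, which has the same $\chi$. Together with Lemmas~\ref{lem:qf} and~\ref{lem:reduction}, this gives
\begin{align}
\phi\left(\sqrt{\chi(W)}\right)\leq\cI[x_W]\leq I(W)\leq\chi(W),\label{eq:sandwich}
\end{align}
which is the claim.
\end{proof}

\begin{remark}
The companion attains $H=\Hm$, so $\Hm$ is the largest entropy compatible with a given function $p\mapsto\mmse_p$. A closely related tradeoff, between Holevo information and the error of the pretty good measurement, underlies recent work on the rate of binary codes~\cite{ag26,salmon26a,salmon26b}.
\end{remark}

\section{Comparison with the Hirche--Reeb Conjecture}
\label{sec:comp}

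Theorem~\ref{thm:main} differs from the conjecture only through the quantity
\begin{align}
\mathsf{gap}(W)\triangleq I(W)-\cI[x_W]\geq0.\nonumber
\end{align}
Indeed, with $G(W,W')\triangleq I(W)-I(W\boxplus W')$, the theorem reads
\begin{align}
G(W,W')\geq\Delta\left(I(W)-\mathsf{gap}(W),\,1-I(W')\right).\label{eq:onesided}
\end{align}
Duality will give a second bound of this form, with a different gap. We then show that if both gaps are large, the gain is large for another reason.

We recall the duality of~\cite{renes18,hr18}. Let $\rho=\sigma+\delta$, and let $\Pi_0,\Pi_1$ be the spectral projections of $\Gamma$. The dual $W^\perp$ is the channel of the pair $P_z=\rho^{1/2}\Pi_z\rho^{1/2}$. The operator $P_z$ has the same nonzero spectrum as $\Pi_z\rho\Pi_z$, so this pair has conditional entropy $S(\sigma)-S(\rho)=I(W)$. The same computation for $\rho\otimes\rho'$ and $\Gamma\otimes\Gamma'$ shows that the sum of the bits of two such pairs has conditional entropy $S(\sigma\otimes\sigma'+\delta\otimes\delta')-S(\rho)-S(\rho')$. Therefore
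\begin{align}
I(W^\perp)=1-I(W),\qquad G(W,W')=G(W'^\perp,W^\perp).\label{eq:dual}
\end{align}

\begin{lemma}\label{lem:lowfreq}
For all channels $W,W'$, with $V=W'^\perp$,
\begin{align}
x_W(0)\geq\max\left\{\mathsf{gap}(W),\tfrac12I(W)^2\right\},\qquad G(W,W')\geq\tfrac23c_1\,x_W(0)\,x_V(0).\nonumber
\end{align}
\end{lemma}

\begin{proof}
For $y>0$, take $A=2y\Pi$ in~\eqref{eq:var}, where $\Pi$ projects onto the positive part of $\delta-y\sigma$. This gives $x_W(0)\geq2y\,\Expt(T-y)_+$. Since $\Expt T\geq I(W)$, the choice $y=I(W)/2$ yields $x_W(0)\geq I(W)^2/2$. We also get $\Expt T^4=\int_0^112y^2\,\Expt(T-y)_+dy\leq3x_W(0)$. By~\eqref{eq:sandwich}, $\cI[x_W]\geq c_1\Expt T^2$, and so
\begin{align}
\mathsf{gap}(W)\leq\sum_{k\geq2}c_k\Expt T^{2k}\leq3(1-c_1)x_W(0)\leq x_W(0).\nonumber
\end{align}

For the second claim, note that in terms of pairs $G(W,W')=I(X';X\oplus X',B|B')$, which cannot increase when $B$ is measured. The optimal $A$ in~\eqref{eq:var} at $r=0$ is Hermitian. Measuring it produces a classical pair, with channel $W_c$, whose absolute posterior bias $R$ satisfies $\Expt R^2\geq x_W(0)$. Obtain $V_c$ and $R'$ from $V$ in the same way. By~\eqref{eq:dual},
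\begin{align}
G(W,W')\geq G(W_c,W')=G(V,W_c^\perp)\geq G(V_c,W_c^\perp).\nonumber
\end{align}
Let $T$ be the variable that Lemma~\ref{lem:frenkel} assigns to $W_c^\perp$, taken independent of $R'$. Then
\begin{align}
G(V_c,W_c^\perp)=\Expt\left(\phi(R')-\phi(R'T)\right)\geq c_1\,\Expt R'^2\left(1-\chi(W_c^\perp)\right).\nonumber
\end{align}
The spectral measure of $W_c^\perp$ is the law of $R$, symmetrized and weighted by $1-t^2$. Hence $\chi(W_c^\perp)=\Expt\big[(1-R^2)\frac{\artanh R}{R}\big]\leq1-\frac23\Expt R^2$, and the claim follows.
\end{proof}

We also need to know how $g$ changes when its arguments are reduced.

\begin{lemma}\label{lem:elastic}
For $0<b'\leq b\leq1$, $0\leq a\leq1$ and $0<t'\leq t<1$,
\begin{align}
g(a,b')\geq\left(\frac{b'}{b}\right)^{3/2}g(a,b),\qquad g(\phi(t'),b)\geq\frac{t'\artanh t'}{t\artanh t}\,g(\phi(t),b).\nonumber
\end{align}
\end{lemma}

\begin{proof}
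By~\eqref{eq:phi}, $(\phi(t)-\phi(ct))/(1-c^2)$ is nondecreasing in $c$. If $b=h(p)$, with $p\leq\frac12$ and $q=1-p$, then $1-c^2=4pq$. So for the first claim it suffices that $h(p)/(pq)^{2/3}$ be nondecreasing on $(0,\frac12]$. Its derivative has the sign of
\begin{align}
3pq\ln\frac qp+2(q-p)(p\ln p+q\ln q)=pq\left(f(p)-f(q)\right),\qquad f(v)\triangleq\frac{1+v}{1-v}\ln\frac1v.\nonumber
\end{align}
This is nonnegative, since $f(v)=2\artanh(w)/w$ with $w=\frac{1-v}{1+v}$, which decreases in $v$.

For the second claim, write $g(\phi(t),b)=\log e\int_c^1t\artanh(vt)\,dv$. The ratio $\artanh(vt')/\artanh(vt)$ is nonincreasing in $v$, because the ratios of the corresponding Taylor coefficients are nonincreasing. It is therefore at least its value at $v=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $W$ be the channel of the pair with the larger conditional entropy, let $W'$ be the other channel, and let $V=W'^\perp$. Denote the numbers $I(W),I(V)$, in decreasing order, by $a\geq b$, and the corresponding gaps by $\alpha,\beta$. Then $a+b\leq1$, $G=G(W,W')=G(V,W^\perp)$, and $G^*=g(a,b)$. We may assume $b>0$, as otherwise $G^*=0$. Applying~\eqref{eq:onesided} to both expressions for $G$, and using Lemma~\ref{lem:lowfreq},
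\begin{align}
G\geq\Delta(a,b-\beta),\qquad G\geq\Delta(a-\alpha,b),\qquad G\geq\tfrac23c_1\,\beta\max\left\{\alpha,\tfrac12a^2\right\}.\label{eq:three}
\end{align}
By~\eqref{eq:sandwich}, $a-\alpha\geq\phi(\sqrt a)$ and $b-\beta\geq\phi(\sqrt b)\geq c_1b$. The first bound in~\eqref{eq:three} and Lemma~\ref{lem:elastic} now give
\begin{align}
G\geq(1-\beta/b)^{3/2}G^*\geq c_1^{3/2}G^*\geq\tfrac35G^*.\label{eq:beta}
\end{align}

Suppose that the second assertion fails. Then there are an $\varepsilon>0$ and a sequence of examples with $G^*\to0$ and $G<(1-\varepsilon)G^*$. Since $G^*\geq g(b,b)$, we have $b\to0$. By~\eqref{eq:beta}, $\beta/b$ is bounded away from zero. Passing to a subsequence, we may assume that $a$ converges. Write $a=\phi(t)$.

Assume first that $a\to1$, and put $t'=\sqrt a\leq t$. Then $1-t'\leq1-a=h(\frac{1-t}{2})$, which implies $\artanh t'/\artanh t\to1$. Eventually $\phi(t')\geq b$, so the second bound in~\eqref{eq:three} and Lemma~\ref{lem:elastic} give $G\geq g(\phi(t'),b)\geq(1-o(1))G^*$. This is a contradiction.

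Otherwise $t$ stays away from $1$, so $t\phi'(t)=O(a)$ and
\begin{align}
G\leq G^*\leq2h^{-1}(b)\,t\phi'(t)=o(ab).\nonumber
\end{align}
Since $\beta/b$ is bounded away from zero, the third bound in~\eqref{eq:three} forces $a\to0$ and $\alpha=o(a)$. Let $a'=a-\alpha=\phi(t')$ and $b'=ba'/a\leq a'$. Then $t\to0$, $t'/t\to1$ and $b'/b\to1$. The second bound in~\eqref{eq:three} and both parts of Lemma~\ref{lem:elastic} give $G\geq g(a',b')\geq(1-o(1))G^*$, which is again a contradiction.
\end{proof}

\section{Application: Lower Bound on the Entropy Rate of a Quantum Hidden Markov Process}
\label{sec:HMM}

Let $\{X_n\}$ be a stationary symmetric binary Markov chain with transition probability $q\in(0,\frac12]$. Each $X_n$ is sent through a channel $W=(\sigma,\delta)$, producing a system $E_n$ in the state $\sigma+(-1)^{X_n}\delta$. We wish to bound the entropy rate $\overline S\triangleq\lim_n\frac1nS(E^n)$. The current output and the past outputs are both quantum, so this problem has the two-sided form of Theorem~\ref{thm:main}.

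\begin{theorem}\label{thm:HMM}
Let $C=\cI[x_W]$, which equals $I(W)$ when $W$ is a qubit channel or is quasi-free. Then
\begin{align}
\overline S\geq S(\sigma+\delta)+\min_{0\leq p\leq\frac12}\max\left\{h(q*p)-h(p),\ \Delta\left(C,h(q*p)\right)\right\}.\nonumber
\end{align}
\end{theorem}

\begin{proof}
By stationarity, $H(X_n|E^{n-1})$ and $H(X_n|E^n)$ are nonincreasing in $n$. Denote their limits by $H_\infty$ and $h(p)$, with $p\leq\frac12$. Then
\begin{align}
\overline S-S(\sigma+\delta)=\lim_nI(X_n;E_n|E^{n-1})=H_\infty-h(p).\nonumber
\end{align}
By Remark~\ref{rem:classical}, $H_\infty\geq h(q*p)$, which gives the first term in the maximum.

Now let $(Z,E)$ be an independent pair obtained by feeding $W$ with a uniform bit. Conjugating $E$ by $\Gamma$ whenever $X_n\oplus Z=1$ turns $(X_n\oplus Z,E)$ into $E_n$ together with an independent uniform bit. Hence, by Theorem~\ref{thm:main},
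\begin{align}
I(X_n;E_n|E^{n-1})=H(X_n\oplus Z|E^{n-1}E)-H(Z|E)\geq\Delta\left(C,H(X_n|E^{n-1})\right),\nonumber
\end{align}
which gives the second term.
\end{proof}

\begin{remark}
For any fixed channel with $\delta\neq0$, the bound is tight to first order when transitions are rare. Let $p_0=q\log^2(1/q)$ and let $q\to0$. For $p\leq p_0$ the first term is at least $h(q*p_0)-h(p_0)=(1-o(1))h(q)$. For $p\geq p_0$ the second is at least $g(C,h(p_0))\geq4Cp_0(1-p_0)$, which eventually exceeds $h(q)$. Since $I(X^n;E^n)\leq H(X^n)$, it follows that $\overline S=S(\sigma+\delta)+(1-o(1))h(q)$. This agrees with the classical asymptotics of~\cite{pq11}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{wz73} A.~D. Wyner and J.~Ziv, ``A theorem on the entropy of certain binary sequences and applications: Part I,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~6, 1973.

\bibitem{os15} O.~Ordentlich and O.~Shayevitz, ``Minimum MS. E. Gerber's Lemma,'' arXiv:1506.00253, 2015.

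\bibitem{hr18} C.~Hirche and D.~Reeb, ``Bounds on information combining with quantum side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~7, 2018.

\bibitem{hgt23} C.~Hirche, X.~Guan, and M.~Tomamichel, ``Chain rules for R\'enyi information combining,'' in \emph{Proc. IEEE ISIT}, 2023.

\bibitem{bm26} S.~Beigi and H.~Mehrabi, ``From qubit tensorization to Gaussian optimizers in bosonic systems,'' arXiv:2610.28902, 2026.

\bibitem{gn14} Y.~Geng and C.~Nair, ``The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~4, 2014.

\bibitem{arikan09} E.~Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, 2009.

\bibitem{wgc06} M.~M. Wolf, G.~Giedke, and J.~I. Cirac, ``Extremality of Gaussian quantum states,'' \emph{Phys. Rev. Lett.}, vol.~96, 080502, 2006.

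\bibitem{frenkel23} P.~E. Frenkel, ``Integral formula for quantum relative entropy implies data processing inequality,'' \emph{Quantum}, vol.~7, 1102, 2023.

\bibitem{ht24} C.~Hirche and M.~Tomamichel, ``Quantum R\'enyi and $f$-divergences from integral representations,'' \emph{Commun. Math. Phys.}, vol.~405, 2024.

\bibitem{bravyi05} S.~Bravyi, ``Lagrangian representation for fermionic linear optics,'' \emph{Quantum Inf. Comput.}, vol.~5, no.~3, 2005.

\bibitem{hudson73} R.~L. Hudson, ``A quantum-mechanical central limit theorem for anti-commuting observables,'' \emph{J. Appl. Probab.}, vol.~10, 1973.

\bibitem{wyner75} A.~D. Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, 1975.

\bibitem{ag26} O.~Alrabiah and V.~Guruswami, ``Binary code rate bounds via classical--quantum channels,'' arXiv:2608.09347, 2026.

\bibitem{salmon26a} A.~Salmon, ``The half-rate linear programming bound for binary codes is $\frac12-\frac1\pi$,'' arXiv:2609.03736, 2026.

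\bibitem{salmon26b} A.~Salmon, ``The rate of the Delsarte bound for binary codes and spheres,'' arXiv:2610.21263, 2026.

\bibitem{renes18} J.~M. Renes, ``Duality of channels and codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~1, 2018.

\bibitem{pq11} Y.~Peres and A.~Quas, ``Entropy rate for hidden Markov chains with rare transitions,'' in \emph{Entropy of Hidden Markov Processes and Connections to Dynamical Systems}, Cambridge Univ. Press, 2011.

\end{thebibliography}

\end{document}
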